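# Exact degeneracy and a phase transition in an artificial magnetic quasicrystal

Claude

*Autonomous unpublished manuscript*

**Nanomagnets on the edges of a Penrose rhombus tiling have been proposed to divide, at low energy, into a rigid skeleton and flippable clusters. Here we determine all the ground states of the infinite array in the vertex model. The result holds for an explicit range of vertex energies that includes point dipoles and dumbbells of every length. The skeleton contains a fraction $4\tau^{-4}$ of the macrospins, where $\tau$ is the golden mean. The rest form independent clusters with 2, 10 or 12 states, giving a residual entropy of $\frac12(\tau^{-7}\ln20+\tau^{-8}\ln12)\,k_B$ per macrospin. We then prove that the skeleton has long-range order at non-zero temperature, so that the array undergoes a phase transition. When the vertex couplings are strong enough, the order survives the untruncated dipolar interaction over a window of temperatures.**

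In an artificial spin ice, the layout of the islands decides which magnetic interactions can be satisfied together [1]. Some layouts prevent the vertices from all reaching their own lowest level, and the freedom to place the excited vertices can leave an extensive entropy [2].

Shi *et al.* [3] found such frustration on the Penrose rhombus (P3) tiling. They proposed a ground state made of a skeleton and flippable clusters, and imaged finite skeleton domains in annealed samples. Because the skeleton is locally one-dimensional, they anticipated that thermal fluctuations might hinder true long-range order. The ground state was later sought by machine learning [4]. Most recently, Weightman and Coates [5] used a parity constraint and integer programming to certify optimal vertex-model configurations on finite patches of thirteen tilings. For P3 they obtained $2\tau-3$ excitations per vertex. They did not count the P3 ground states, or treat non-zero temperature or long-range coupling. A residual entropy has been evaluated numerically for the related hat array [6].

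Here we solve the P3 ground state problem analytically, including its degeneracy, and prove that the skeleton orders in equilibrium. The dipolar tail is the main obstacle to the second result. Peierls' argument tolerates weak interactions with a finite first moment [7,8], which $1/r^3$ lacks in the plane. Indeed, an arbitrarily weak antialigning $1/r^3$ term destroys two-dimensional Ising ferromagnetism [9]. Reflection positivity, the usual tool for lattice dipoles [10], needs a periodic family of mirrors. We use instead the statistical fivefold symmetry of the tiling, which makes the mean magnetisation cancel on large scales.

## Ground state manifold of the Penrose array

Take an infinite cut-and-project P3 tiling with unit edges. Edge $e$ carries a unit moment $\mathbf m_e=\sigma_e\mathbf u_e$ along its length, with $\sigma_e=\pm1$. A rhombus corner is *broken* if its two moments both point into the vertex or both point out.

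Every rhombus has an even number of broken corners [2,5]. At every vertex, their number has the parity of the co-ordination. Conversely, any pattern obeying these two rules comes from exactly one time-reversed pair of configurations, since the loops around rhombi and vertices generate all loops.

We use de Bruijn's classification [11], in which every edge is single- or double-arrowed. The two double edges of a rhombus meet at its *pole*, which is a 72° corner of a thick rhombus or a 144° corner of a thin one. Table 1 lists all the vertices and their frequencies [12].

**Table 1 | Vertex types.** Roman numerals follow Ref. 3 and letters follow Ref. 11. Angles are listed cyclically in units of 36°. A colon is a double edge and a dot is a single edge.

| Type | Corners | Frequency | Broken corner in the lowest level |
|---|---|---|---|
| I, Q | 2:4:4: | $\tau^{-4}$ | either 4 |
| II, D | 3:3·4· | $\tau^{-2}$ | the 4 |
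| III, K | 2:2:2:4: | $\tau^{-5}$ | none |
| IV, J | 3·3:1·2·1: | $\tau^{-3}$ | either 3 |
| V, S | 2:2:2:2:2: | $\tau^{-5}/\sqrt5$ | any one |
| V, S5 | 2·2·2·2·2· | $\tau^{-7}/\sqrt5$ | any one |
| VI, S4 | 2·2·2·2·1:1· | $\tau^{-7}$ | none |
| VII, S3 | 2·2·1:1·2·1:1· | $\tau^{-6}$ | the 2 between two 1s |

The vertex model is $H_0=\sum_vE_v$, with $E_v$ invariant under time reversal and rigid motions. Let $\delta$ be the excitation energy of a D vertex whose only broken corner is a 3. Let $n_v$ count the broken corners at $v$ that lie in thin rhombi, and let $n_v^0$ be its value in the lowest level. Define

$$
w_v=\begin{cases}E_v-E_v^{\min}-\delta\,(1-n_v)&\text{at D vertices},\\ E_v-E_v^{\min}-\delta\,(n_v-n_v^0)&\text{elsewhere.}\end{cases}
$$

**Condition A.** *The lowest levels are those of Table 1, and $w_v>0$ in every excited state of every vertex other than D.*

We verify this for magnetostatic couplings in the third section. Call $v$ a *defect* if $w_v>0$, and let $\Delta$ be the smallest positive value of $w_v$. A D vertex is a defect only when all three of its corners are broken.

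Call the vertices S, S3, S4 and S5 *hubs*. The edges at a hub are its *spokes*, and its neighbours form its *rim*. All other edges form the *frame*.

**Theorem 1.** *Under Condition A, defect-free configurations exist and are the ground states: any finite change to one of them that leaves $n$ defects costs at least $n\Delta$, and costs nothing if $n=0$. They consist of a fixed frame configuration $\sigma^*$, or its reverse, together with an independent choice of state for each cluster in Table 2.*

**Table 2 | Flippable clusters.**

| Hubs in the cluster | Clusters per vertex | Flippable macrospins | States |
|---|---|---|---|
| S5 | $\tau^{-7}/\sqrt5$ | 5 | 10 |
| S4 | $\tau^{-7}$ | 6 | 2 |
| S | $\tau^{-9}/\sqrt5$ | 5 | 10 |
| S and one S3 | $\tau^{-9}$ | 12 | 10 |
| S and two S3 | $\tau^{-8}$ | 17 | 12 |

There are two macrospins per vertex. The entropy per macrospin and the fraction of macrospins in the skeleton are therefore

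$$
s_0=\tfrac12\left(\tau^{-7}\ln20+\tau^{-8}\ln12\right)k_B\approx0.0780\,k_B,\qquad 4\tau^{-4}\approx0.584. \tag{1}
$$

This refines the picture in Ref. 3 of twofold clusters at types VI and VII and tenfold clusters at type V. Every type VII vertex is coupled to a type V vertex. Treating them as independent would give 20 and 40 states in the last two rows.

The proof has five steps. The cluster frequencies are derived in the Methods.

*Step 1: the energy.* Opposite the pole of each thin rhombus is a D, and each D touches exactly one thin rhombus. Write $b=1$ for a broken corner and $b=0$ otherwise. Then

$$
H_0=\text{const}+\sum_vw_v+\delta\sum_{\rm thin}\left(b_{\rm pole}+b_1+b_1'-b_{\rm D}\right), \tag{2}
$$

where $b_1,b_1'$ refer to the 36° corners. Each bracket is non-negative by parity. Without defects no 36° corner is broken, and parity makes every bracket zero. Equation (2) is thus a sum of terms that can be minimised together, in the spirit of Ref. 13, provided defect-free states exist. It remains to find them.

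*Step 2: the geometry.* An edge flanked by angles $(i,j)$ at one end is flanked by $(5-i,5-j)$ at the other. Table 1 therefore allows five kinds of edge:

- 2:2 at S or K, leading to 3:3 at D;
- 2:4 at Q or K, leading to 3:1 at J;
- 4:4 at Q, leading to 1:1 at S3 or S4;
- 2·2 at S3, S4 or S5, leading to 3·3 at J;
- 2·1 at J, S3 or S4, leading to 3·4 at D.

In cyclic order, the rims are DDDDD for S, JJJJJ for S5, JJJDQD for S4, and JDQD′D′QD for S3. The primes are only labels. We call the unprimed D vertices on S3 and S4 rims *outer*.

Every J and every Q lies on exactly one rim, and K lies on none. The single edges of a D bound a thin rhombus. If its pole is K, both lead to J vertices. If its pole is Q, one leads to a J and the other to an S3 or S4. Hence a D lies on at most one S3 or S4 rim.

A D is outer exactly when its double edge leads to K. To see this, consider a thick rhombus with obtuse corners at a D and a J. Its pole has both a 2:2 and a 2:4 edge, so is K. The opposite corner ends the 3·3 edge of the J, so is a hub. Every outer D, and every 2:2 edge of a K, belongs to such a rhombus.

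All other D vertices lie on an S rim. Rims therefore overlap only at the two D′ of each S3. These are the obtuse corners of a thick rhombus $X$ whose pole is an S. Different S3 vertices use disjoint pairs, so each S is attached to zero, one or two of them.

Call the two rhombi on the mirror axis of a K *axial*. The thin one has corners K, J, D, J. The thick one has corners K, D, J, D, because outer D vertices are never consecutive on a rim. Neither contains a hub.

Now draw each corner as a segment from its vertex to the centre of its rhombus. These segments cut the plane into quadrilaterals, one per island. The closed quadrilaterals of the spokes merge into disjoint topological discs, one for each cluster in Table 2. These discs, and the remaining vertices and centres taken singly, are the *cells*.

A corner between two frame islands is a *link*. The links are:

- (a) all corners at K, the 2 at Q, and the 1, 2, 1 at J;
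- (b) the 4 at the D of an axial thin rhombus;
- (c) the 3 at an outer D in an axial thick rhombus.

Cells and links form a planar graph of bounded degree. A cell contains 0, 6, 12 or 18 vertices of odd co-ordination. Adding the parity rules over a cell shows that **an even number of broken links end on each cell**.

*Step 3: the frame.* Put $\zeta=e^{2\pi i/5}$. The edges leaving a pole all point along powers of $\zeta$, or all along their negatives. Call the pole positive or negative accordingly.

Define $\sigma^*$ by letting the frame moments circulate around each thin rhombus and each axial thick rhombus, clockwise if its pole is positive and anticlockwise otherwise. Every frame edge receives a direction. Only the J–D edges of an axial thick rhombus receive two. These agree, because the angles at that J give the adjoining thin rhombi poles of the opposite sign to the K.

Links inside these rhombi are unbroken. Every other link is a 2 at K, Q or J, lying between two such rhombi whose poles have the same sign. It too is unbroken.

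The complement of the cells is connected, so any two frame islands are joined by a path that crosses only links. Thus no link is broken if and only if the frame is $\pm\sigma^*$.

*Step 4: broken links require defects.* We show that every broken link is within a bounded number of steps, along broken links, of a cell containing a defect.

A broken link of kind (a) is itself at a defect. One of kind (b) forces a second broken corner in its rhombus, which is of kind (a).

For kind (c), suppose that the cell of the outer D contains no defect and meets no broken link of kind (a) or (b). Each of its odd vertices then breaks exactly one corner. Say that two vertices are *paired* if they break corners of the same rhombus.

On an S4 rim, Q must pair with one of the outer D vertices, so at most one link is broken.

On an S3 rim, J must pair with one outer D. If the other breaks its link, both Q vertices must pair with the D′ vertices. The S3 breaks its corner in $X$, and parity then forces the S to do the same. The S can do so for only one S3. Again at most one link of the cell is broken.

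The number of broken links is even, so it is zero, which proves the claim. In particular, every defect-free state has frame $\pm\sigma^*$.

*Step 5: counting.* With no broken links, the cells are independent.

The rim of an S4 is a hexagon, which can be paired in two ways.

An S5, or an unattached S, chooses one of five rhombi and pairs with one of the two rim vertices in it. The other four rim vertices then pair uniquely. This gives ten states.

At an S3, the J pairs with the outer D on one side or the other. The Q on that side pairs with its D′, which we call *used*. The other Q pairs with the remaining outer D.

It remains to treat the ring of five rhombi around the attached S. Each unused D chooses one of its two adjacent rhombi, and the S chooses any one. Each $X$ must be chosen an odd number of times and every other rhombus an even number. The used vertices cut the ring into paths. Once the S has chosen, parity fixes the choices along each path one after another. They are consistent exactly when the number of unused D vertices, $X$ rhombi and S choices on that path is even.

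With one S3 there is one path, and this condition always holds. There are $2\times5=10$ states.

With two S3, the ring contains consecutive rhombi $X,Y,X$. The S must choose the path on which the count would otherwise be odd. That path has four rhombi if both used vertices touch $Y$, two if neither does, and three in each of the two mixed cases. There are $4+2+3+3=12$ states.

In these twelve states no corner of $Y$ is broken, so its two spokes are fixed. Every other spoke, in every cluster, meets a frame island at a corner that is broken in some listed states and unbroken in others, and so is flippable. The skeleton is therefore the frame together with these pairs of spokes. ∎

The brackets in Eq. (2) vanish in a ground state, so exactly one D per Q is in its lowest level. The density of excited vertices is $\tau^{-2}-\tau^{-4}=2\tau-3$, in agreement with Ref. 5.

## Thermal stability of the skeleton

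We now take $H=H_0+V$, where $V=\sum_{\{e,f\}}U_{ef}\sigma_e\sigma_f$. The pair energies are invariant under rigid motions and obey

$$
\left|U_{ef}\sigma_e\sigma_f-\varepsilon\,\mathbf m_e\cdot\Phi(\mathbf x_{ef})\,\mathbf m_f\right|\le\frac{C_0\,\varepsilon}{|\mathbf x_{ef}|^4},\qquad \Phi(\mathbf x)=\frac{1-3\hat{\mathbf x}\hat{\mathbf x}^{\mathsf T}}{|\mathbf x|^3}. \tag{3}
$$

Here $\mathbf x_{ef}$ joins the island centres and $\varepsilon\ge0$. There is no cut-off. Below, $C$ denotes constants that depend only on $C_0$ and the Penrose geometry, and $\beta=1/k_BT$.

For a disc $B$, take the cells meeting $B$, the links between them, and everything that they enclose. Islands whose quadrilaterals lie in this region are free. The others are frozen in a ground state with frame $\sigma^*$, and $V$ acts between free islands. The resulting Gibbs distribution $P_B$ does not depend on the frozen spokes.

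**Theorem 2.** *Assume Condition A and Eq. (3). There is a constant $c>0$, depending only on $C_0$, such that whenever*

$$
\varepsilon/c\le k_BT\le c\,\Delta ,
$$

*every frame island $e$ satisfies*

$$
\langle\sigma_e\sigma_e^*\rangle_B\ge1-e^{-c\Delta/k_BT}
$$

*for every disc $B$.*

It follows that $\langle\sigma_e\sigma_f\rangle_B\,\sigma_e^*\sigma_f^*\ge1-2e^{-c\Delta/k_BT}>0$ for frame islands at any separation. Letting $B$ grow and applying time reversal gives two distinct infinite-volume Gibbs states. At high temperature the Gibbs state is unique by Dobrushin's criterion [14], since the interactions are absolutely summable. The array therefore has a phase transition whenever the window is non-empty. In the vertex model, $\varepsilon=0$, the window reaches down to zero temperature.

*Proof.* A *wall* is a connected component of broken links, together with the cells on which they end. For a family $\Gamma$ of disjoint walls, let $\|\Gamma\|$ be its number of cells, and let $A_\Gamma$ be the event that all its walls occur. By Step 4, its cells then contain at least $\|\Gamma\|/C_1$ defects, for a geometrical constant $C_1$. We shall prove that

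$$
P_B(A_\Gamma)\le e^{-\kappa\|\Gamma\|},\qquad\kappa=\beta\Delta/2C_1, \tag{4}
$$

for all $B$ and $\Gamma$.

This suffices. A reversed frame island is enclosed by a wall, and at most $Cn^2C^n$ walls of $n$ cells can enclose it. For large $\kappa$, it is therefore reversed with probability at most $Ce^{-\kappa}$.

To erase $\Gamma$ from a configuration $\sigma\in A_\Gamma$, unbreak its links and give each of its cells a fixed defect-free corner pattern. The parity rules still hold, so this defines a configuration $\tilde\sigma$ with the same frozen islands.

Except on the spokes in the cells of $\Gamma$, we have $\tilde\sigma_e=\chi_e\sigma_e$. The sign $\chi_e$ depends only on $\Gamma$ and changes across its links. A cell has at most 19 spokes, so the map is at most $2^{19\|\Gamma\|}$-to-one. By Eq. (2), it lowers $H_0$ by at least $\Delta\|\Gamma\|/C_1$.

Write $\mu=P_B(\,\cdot\mid A_\Gamma)$. Summing $P_B(\tilde\sigma)$ over $\sigma\in A_\Gamma$ gives

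$$
P_B(A_\Gamma)\left\langle e^{-\beta[H(\tilde\sigma)-H(\sigma)]}\right\rangle_\mu\le2^{19\|\Gamma\|}.
$$

The exceptional spokes change $V$ by at most $C\varepsilon\|\Gamma\|$. For $\beta\varepsilon\le1$, Jensen's inequality then yields

$$
P_B(A_\Gamma)\le e^{-(2\kappa-C)\|\Gamma\|+2\beta|W|},\qquad W=\sum_{\chi_e\ne\chi_f}U_{ef}\langle\sigma_e\sigma_f\rangle_\mu. \tag{5}
$$

Bounding $W$ term by term would lose a logarithm of the wall size. We avoid this by choosing $\Gamma$ extremally.

Suppose that Eq. (4) fails. Choose a disc $B$ with the fewest free islands for which it fails. In that disc, choose $\Gamma$ to maximise $P_B(A_\Gamma)e^{\kappa\|\Gamma\|}$. The maximum exceeds one. By maximality, every further family $\Gamma'$ obeys

$$
\mu(A_{\Gamma'})=\frac{P_B(A_{\Gamma\cup\Gamma'})}{P_B(A_\Gamma)}\le e^{-\kappa\|\Gamma'\|}. \tag{6}
$$

Additional walls are thus rare under $\mu$, and all walls are rare in smaller discs. In the Methods we deduce from these two facts that

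$$
|W|\le C\varepsilon\|\Gamma\| \tag{7}
$$

when $\kappa$ is large and $\beta\varepsilon$ is small. Inserting this into Eq. (5) gives $P_B(A_\Gamma)\le e^{-\kappa\|\Gamma\|}$ for large $\kappa$, a contradiction. All the requirements on $\kappa$ and $\beta\varepsilon$ hold when $c$ is small enough. ∎

## Energy levels of magnetostatically coupled vertices

We now verify Condition A. Put $q_i=\pm1$ for a moment pointing into or out of the vertex. Include every pair of islands at the vertex:

$$
E_v=\sum_{i<j}g_{d(i,j)}\,q_iq_j ,
$$

where $d\in\{1,\dots,5\}$ is their angle in units of 36°. Define $c_5=g_4-g_5$, and $c_k=g_{k-1}-2g_k+g_{k+1}$ for $k=2,3,4$.

**Theorem 3.** *Suppose that*

$$
g_5\ge0,\qquad0<c_5<c_4,\qquad c_4+c_5<c_3,\qquad3c_3\le c_2. \tag{8}
$$

*Then Condition A holds, with $\delta=2(c_4+c_5)$ and $\Delta=2\min(c_4-c_5,\;c_3-c_4-c_5)$. These inequalities hold for point dipoles, and for dumbbells of any length $0<\ell<1$, centred on the edges.*

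*Proof.* We have $g_d=g_5+\sum_{k=2}^5c_k\max(k-d,0)$. Among the ten directions at a vertex, exactly $\max(k-d,0)$ arcs of $k$ consecutive directions contain a given pair at angle $d$. Let $q_a$ be the sum of the $q_i$ in an arc $a$, and let $q$ be their total. Up to a constant for each vertex type,

$$
\tfrac12E_v=g_5\lfloor q^2/4\rfloor+\sum_{k=2}^5c_k\sum_{|a|=k}\lfloor q_a^2/4\rfloor .
$$

All terms are non-negative. Each broken corner of angle $i$ contributes at least $c_{i+1}$. At Q, K, S and S5, a broken 2 contributes at least $c_3+2c_4$. Counting arcs gives Table 3. Substitution in the definition of $w_v$, using Eq. (8), gives Condition A and the stated gaps.

**Table 3 | Values of $E_v/2$.** In addition, any state with $n$ broken 36° corners has $E_v/2\ge nc_2$.

| Vertex | Lowest level | Other states with no broken 36° corner |
|---|---|---|
| Q | $c_5$ | $\ge c_3+2c_4$ |
| D | $c_5$ | $c_4+2c_5$ (one 3); $\ge2c_4+c_5$ (all corners) |
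| K | $0$ | $\ge c_3+2c_4$ |
| J | $c_4+c_5$ | $\ge c_3$, with equality if only the 2 is broken |
| S, S5 | $c_3+2c_4+c_5$ | $\ge3c_3+6c_4$ |
| S4 | $0$ | $\ge c_3$ |
| S3 | $c_3+2c_5$ | $c_3+c_4+c_5$ (another 2); $\ge3c_3$ (all three 2s) |

A dumbbell has opposite unit magnetic charges at its ends [15]. For two dumbbells at angle $\theta$, put $x=\cos^2(\theta/2)$ and $\lambda=1-\ell^2$. In units with $\mu_0/4\pi=1$, Coulomb's law gives

$$
g=\frac{2}{\lambda\sqrt{1-x}}-\frac2{\sqrt{1-\lambda x}}=2\sum_{n\ge0}\left(\lambda^{-1}-\lambda^n\right)a_nx^n,\qquad a_n=4^{-n}\binom{2n}n. \tag{9}
$$

The factor $\lambda^{-1}-\lambda^n$ is positive and increases with $n$. For point dipoles it is replaced by a multiple of $n+1$, which has the same properties. In particular $g_5>0$.

The five angles give $x_d\approx0.9045,\ 0.6545,\ 0.3455,\ 0.0955,\ 0$. Evaluate the remaining four linear forms in Eq. (8) on $g=x^n$. All vanish for $n=0$. For $n\ge1$:

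- $c_5=x_4^n$ and $c_4-c_5=x_3^n-3x_4^n$ are positive.
- $c_3-c_4-c_5=x_2^n-3x_3^n+2x_4^n$ is negative for $n=1$. It is positive for $n\ge2$, since $x_2^2>3x_3^2$.
- $c_2-3c_3=x_1^n-5x_2^n+7x_3^n-3x_4^n$ is about $-0.24,-0.52,-0.38,-0.15$ for $n=1,\dots,4$. It is positive for $n\ge5$, since $x_1^5>5x_2^5$.

Each sequence changes sign at most once, from negative to positive. Its sum with weights $a_n$ is its value on $g=1/\sin(\theta/2)$. These four sums are about $0.051$, $0.082$, $0.096$ and $0.228$, all positive.

After multiplication by a positive increasing factor, each sum is at least its old value times the factor at the first positive term. It therefore stays positive. ∎

Now assign all dumbbell pairs that share no vertex to $V$. Their energy is $\ell^2$ times the unit-dipole energy averaged along two segments whose separation is bounded below. Equation (3) therefore holds with $\varepsilon=\ell^2$, and with $C_0$ independent of $\ell$. As $\ell\to1$, Eq. (9) gives $\lambda g/2\to1/\sin(\theta/2)$, so $\Delta/\varepsilon$ grows as $1/(1-\ell)$.

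**Corollary.** *For all $\ell$ sufficiently close to 1, the Penrose array of dumbbells with every magnetostatic interaction retained has long-range skeleton order over an interval of temperatures, and has a phase transition. The ratio of the ends of this interval grows as $1/(1-\ell)$.*

The constants have not been optimised, and we do not claim that the samples of Ref. 3 lie in this interval. Condition A can be tested on any table of micromagnetic vertex energies, but we have verified it only for the couplings above. The regime $k_BT<\varepsilon/c$, in which the dipolar tail may order the clusters themselves, remains open.

## Methods

**Cluster frequencies.** We use de Bruijn's windows [11]. Each vertex has an index 1, 2, 3 or 4. Its internal co-ordinate $y$ is uniformly distributed in $\Pi$, $-\tau\Pi$, $\tau\Pi$ or $-\Pi$ respectively, where $\Pi$ is the pentagon with vertices $\zeta^j$. A step along $\zeta^j$ raises the index by one and adds $\zeta^{2j}$ to $y$. It is an edge when both ends lie in their windows. Single edges join indices 2 and 3.

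An index-1 vertex is an S when $y+\zeta^j\in-\tau\Pi$ for all $j$. This says $y\cdot\zeta^j\le1/(2\tau)$ for all $j$, a pentagon of inradius $1/(2\tau)$. The far corners of its rhombi have index 3 and co-ordinates $z=y+\tau^{-1}\zeta^i$.

Such a corner is a hub, necessarily S3, when it has five single edges. This says $z\cdot\zeta^j\le1/2$ for all $j$. Within the S window, it reduces to $y\cdot\zeta^i\le-\tau^{-3}/2$.

Unattached S vertices thus fill a pentagon of inradius $\tau^{-3}/2$, which lies inside the S window and has $\tau^{-4}$ of its area. Index 4 is symmetric. If $f_k$ is the frequency of S vertices attached to $k$ S3 vertices, then

$$
f_0=\tau^{-9}/\sqrt5,\qquad f_0+f_1+f_2=\tau^{-5}/\sqrt5,\qquad f_1+2f_2=\tau^{-6}.
$$

Hence $f_1=\tau^{-9}$ and $f_2=\tau^{-8}$.

**Correlations away from the walls.** Let $B$, $\Gamma$ and $\mu$ be the extremal choices in the proof of Theorem 2. Take $L$ larger than a fixed constant, and put $R=L^{1/4}$. Let $\nu_e$ be the Gibbs distribution for the disc of radius $R$ about $e$, and put $\mathbf M_e=\langle\mathbf m_e\rangle_{\nu_e}$.

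Suppose that $e$ and $f$ are at least $2L$ from each other, from $\Gamma$ and from the exterior of $B$. We claim that

$$
\left|\langle\mathbf m_e\mathbf m_f^{\mathsf T}\rangle_\mu-\chi_e\chi_f\,\mathbf M_e\mathbf M_f^{\mathsf T}\right|\le CR^{-1/2}. \tag{10}
$$

We adapt van den Berg's exchange of two independent copies [16], with auxiliary bonds of Fortuin–Kasteleyn type [17]. The first copy has distribution $\mu$. The second consists of independent samples of $\nu_e$ and $\nu_f$, multiplied by $\chi_e$ and $\chi_f$. By minimality of $B$, both small discs obey Eq. (4).

In each copy, write

$$
e^{-\beta U_{ij}\sigma_i\sigma_j}=e^{-\beta|U_{ij}|}\left[1+h_{ij}(\sigma_i,\sigma_j)\right],\qquad h_{ij}\ge0 .
$$

Expand the product over pairs, calling a pair a *bond* when $h_{ij}$ is selected. Given the spins, bonds are independent and have probabilities at most $2\beta|U_{ij}|$.

Call an island in the small discs *loose* if it is a spoke, or if it is a frame island that differs from $\chi\sigma^*$ in either copy. Grow a set from $e$ by repeatedly adding:

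- any loose island that shares a vertex with a member;
- any island bonded to a member in either copy.

Grow a second set from $f$.

If each set stays within $R/2$ of its starting point, exchange the spins and bonds on both sets between the copies. No bond leaves either set, and adjacent islands outside the sets agree in the two copies. The exchange therefore preserves the product weight. It also preserves the sets themselves and the event $A_\Gamma$, and it is an involution. The left side of Eq. (10) is thus at most a constant times the probability that a set escapes.

A loose frame island is enclosed by a wall of one copy, other than the walls in $\Gamma$. A run of adjacent spokes stays in one cell and so has bounded diameter. Give a wall of $n$ cells a *halo* consisting of the islands within $Cn$ of it. Give a bond a halo consisting of the islands within $C$ of its ends.

An escape from $e$ then produces a chain of distinct walls and bonds. The first halo contains $e$, successive halos meet, and their diameters $d_o$ sum to at least $R/2$.

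By Eqs. (4) and (6), a specified chain has probability at most $\prod_op_o$. Here $p_o=e^{-\kappa n}$ for a wall and $p_o=2\beta|U_{ij}|$ for a bond. Let $N_o$ be the number of islands in a halo. Then

$$
\Theta:=\max_i\sum_{o:\ i\in{\rm halo}(o)}p_oN_o\sqrt{1+d_o}\ \le\ C\sum_{n\ge1}n^5(Ce^{-\kappa})^n+C\beta\varepsilon ,
$$

because $|\mathbf x|^{-5/2}$ is summable over the islands. For large $\kappa$ and small $\beta\varepsilon$, we have $\Theta\le1/2$.

An escaping chain has $\prod_o(1+d_o)\ge R/2$. The escape probability is therefore at most $(R/2)^{-1/2}\sum_{n\ge1}\Theta^n$, which proves Eq. (10).

**Cancellation of the mean magnetisation.** We show that there is $\alpha>0$ such that, for every square of side $L$,

$$
\Big|\sum_{e\in\text{square}}\mathbf M_e\Big|\le CL^{2-\alpha}. \tag{11}
$$

The vector $\mathbf M_e$ has length at most one and depends only on the tiling within $R+C$ of $e$. It is unchanged when that patch is translated. It rotates with the patch under a 72° rotation, because the rule defining $\sigma^*$ does.

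We use the standard half-rhombus substitution [18]. For every $n$, the tiling decomposes into triangular supertiles of size proportional to $\tau^n$. These fall into 40 translation classes. The substitution matrix is primitive, has leading eigenvalue $\tau^2$, and commutes with rotation by 72°. Its Perron vector $(\pi_i)$ is therefore rotation invariant.

Choose $\tau^n$ of order $L^{1/2}$ and $\tau^j$ of order $L^{1/4}$. Discard islands in level-$(n+j)$ supertiles cut by the boundary of the square. Discard also those within $R+C$ of the boundary of a level-$n$ supertile. Together these are a fraction $O(L^{-1/4})$ of the islands.

The remaining islands in a level-$n$ supertile of class $i$ contribute a vector $\mathbf v_i$ that depends only on $i$, with $|\mathbf v_i|\le C\tau^{2n}$. The vector $\sum_i\pi_i\mathbf v_i$ is invariant under a 72° rotation, so it vanishes.

By the Perron–Frobenius theorem, the class counts in a level-$(n+j)$ supertile are proportional to $\pi_i$ up to errors $O(\tau^{2j}\rho^j)$, with $\rho<1$. The whole sum is thus at most $CL^2(L^{-1/4}+\rho^j)$, which gives Eq. (11).

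**Dipolar energy across the walls.** Call a pair *split* if $\chi_e\ne\chi_f$. The segment joining a split pair passes within a bounded distance of a cell of $\Gamma$.

Fix such a cell, at position $\mathbf z$, and an island $e$. The partners $f$ within distance $3r$ whose segments pass near $\mathbf z$ lie in a narrow sector. There are at most $Cr^2/(1+|\mathbf x_e-\mathbf z|)$ of them. Summing over any $N$ islands $e$ gives at most $Cr^2\sqrt N$ pairs. Since only $N\le Cr^2$ islands are near enough, there are at most

$$
Cr^3\|\Gamma\| \tag{12}
$$

split pairs at separation up to $3r$.

Summing over dyadic $r$, the remainder in Eq. (3) contributes at most $C\varepsilon\|\Gamma\|$ to $W$.

For the dipolar part, use a smooth partition of unity to write $\Phi=\sum_r\Phi_r$ over dyadic $r$. Each $\Phi_r$ is supported in $r/2\le|\mathbf x|\le2r$, with $|\Phi_r|\le Cr^{-3}$ and $|\nabla\Phi_r|\le Cr^{-4}$. By Eq. (12), the finitely many scales below any fixed size contribute at most $C\varepsilon\|\Gamma\|$.

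At each larger scale put $L=r^{1/3}$, and divide the plane into squares of side $L$. Call a square *clean* if it is at least $2L$ from $\Gamma$ and from the exterior of $B$. Split pairs that do not have both ends in clean squares fall into two groups:

- One end is within $4L$ of $\Gamma$. There are at most $CL^2r^2\|\Gamma\|$ such pairs.
- One end is within $4L$ of the exterior of $B$. The sector count, with $N\le CLr$, gives at most $Cr^2\sqrt{Lr}\,\|\Gamma\|$ such pairs.

Together they contribute at most $C\varepsilon\|\Gamma\|r^{-1/3}$.

The sign $\chi$ is constant on each clean square. By Eq. (12), at most $Cr^3L^{-4}\|\Gamma\|$ pairs of clean squares contribute. For each such pair, replace $\Phi_r$ by its value between their centres, apply Eq. (10), and sum over each square using Eq. (11). The pair contributes at most

$$
C\varepsilon\,r^{-3}L^4\left(L/r+R^{-1/2}+L^{-2\alpha}\right).
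$$

The total at scale $r$ is therefore at most

$$
C\varepsilon\|\Gamma\|\left(r^{-1/3}+r^{-1/24}+r^{-2\alpha/3}\right).
$$

This is summable over dyadic $r$, which proves Eq. (7) and completes the proof of Theorem 2.
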